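\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\gA}{\mathfrak{A}}
\newcommand{\ga}{\mathfrak{a}}
\newcommand{\gB}{\mathfrak{B}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Iso}{\operatorname{Iso}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\per}{\operatorname{per}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Finite-Band Spectra of Nonuniform Multiplicity]{Matrix-Valued
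Schr\"odinger Operators with Prescribed Finite-Band Spectra of Nonuniform
Multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Matrix-valued Schr\"odinger operators, finite-band spectra,
isospectral sets, ergodic potentials.}

\begin{abstract}
We study the set of matrix-valued Schr\"odinger operators on the line with a
prescribed, purely absolutely continuous, finite-band spectrum and a prescribed
multiplicity function. If the multiplicity is maximal throughout the spectrum,
the ergodic potentials in this set obey a finite system of ordinary differential
equations. We prove that in every other case the set contains a suspension of
the shift on the Hilbert cube. In particular, it contains periodic potentials of
every sufficiently large period, random displacement models, and a copy of every
aperiodic ergodic flow. It also contains mixing families whose Lyapunov exponents
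equal those of a periodic potential at all complex energies. The proofs combine
Riemann--Hilbert dressing, potential theory, and a contraction argument on a
lattice.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

An ergodic scalar Schr\"odinger operator whose spectrum is purely absolutely
continuous and consists of finitely many bands has a quasi-periodic potential,
and all such potentials with a given spectrum fill a finite-dimensional torus.
Gesztesy and Sakhnovich \cite{GS} drew attention to the corresponding
isospectral problem for matrix-valued potentials. They constructed $m\times m$
potentials with any given finite-band spectrum of maximal multiplicity $2m$, and
showed that these are stationary KdV solutions, as in the scalar case. Here we
treat all the remaining multiplicity functions, and show that the scalar picture
fails for each of them.

To be specific, fix $m\geq1$. By a \emph{multiplicity function} we mean a
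right-continuous function $\nu\colon\R\to\{0,1,\dots,m\}$ with finitely many
jumps such that
\begin{equation}
\nu=0\ \text{ near }-\infty,\qquad \nu=m\ \text{ near }+\infty.
\end{equation}
We call $\nu$ \emph{uniform} if it takes only the values $0$ and $m$. Let
$\Iso(\nu)$ be the set of bounded, real-analytic, real symmetric $m\times m$
potentials $Q$ for which
\begin{equation}
H_Q=-\frac{d^2}{dx^2}I_m+Q\quad\text{in }L^2(\R)^m
\end{equation}
has purely absolutely continuous spectrum, of multiplicity $2\nu(\lambda)$ at
a.e.\ $\lambda\in\R$. These operators are mutually unitarily equivalent, and
their spectrum is the finite-band set $\overline{\{\nu>0\}}$. We give
$\Iso(\nu)$ the topology of locally uniform convergence. Next, let
\begin{equation}\label{1.3}
\mathfrak X(L,\delta)=\big\{X=\{x_n\}_{n\in\Z}\subset\R\,\big|\,
L\leq x_{n+1}-x_n\leq L+\delta\text{ for all }n\big\},
\end{equation}
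a compact space under local convergence of point sets. With $\R$ acting by
translation, it is a suspension of the shift on the Hilbert cube
$[L,L+\delta]^{\Z}$. Our principal result, Theorem \ref{t4.5}, provides for every
nonuniform $\nu$, every large $L$, and some $\delta>0$, a continuous injection
\begin{equation}\label{1.4}
\mathfrak X(L,\delta)\ni X\mapsto Q_X\in\Iso(\nu),\qquad Q_{X-y}(x)=Q_X(x+y).
\end{equation}

It follows that $\Iso(\nu)$ contains periodic potentials of every large period,
with no arithmetic condition on the band edges. It also contains a copy of every
aperiodic ergodic flow (Theorem \ref{t5.2}). For instance, there are
real-analytic $2\times2$ potentials which generate a Bernoulli flow, and for
which $H_Q$ is unitarily equivalent to $-d^2/dx^2+\diag(0,1)$. Prescribing finer
invariants does not restore rigidity: the periodic potential $Q_{L\Z}$ shares all
its Lyapunov exponents, at all complex energies, with an infinite-dimensional
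family in $\Iso(\nu)$ that carries mixing measures (Theorem \ref{t5.3}). For
uniform $\nu$ no map \eqref{1.4} exists (Remark \ref{r5.4}), so our hypothesis on
$\nu$ is necessary as well as sufficient. We do not parametrize all of
$\Iso(\nu)$.

We now place these results in context. The scalar theory begins with Borg
\cite{Bo} and Hochstadt \cite{Ho}. We refer to \cite{DMN}, \cite{Le} for
finite-band potentials, to \cite{MO} for the conditions on the band edges that
characterize periodicity, to \cite{Ko} for ergodic potentials, and to \cite{SY}
for almost periodicity when the spectrum is homogeneous. Scalar ergodic operators
with absolutely continuous spectrum need not be almost periodic, as was shown by
Avila \cite{Av}, Volberg and Yuditskii \cite{VY}, and Damanik and Yuditskii
\cite{DY}. By the results just quoted, however, no such example can have purely
absolutely continuous finite-band spectrum. In the matrix case, Kotani and Simon
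\cite{KS} identified the absolutely continuous multiplicity with the number of
vanishing Lyapunov exponents, which explains why we consider even
multiplicities. The matrix versions of the theorems of Borg and Hochstadt in
\cite{BGMS}, \cite{CGHL}, \cite{De} assume maximal multiplicity, and so does the
recent oracle theorem in \cite{CF}. Algebro-geometric matrix operators are
surveyed in \cite{Du}, and branch points of the Floquet multipliers of periodic
matrix potentials are studied in \cite{BBK}.

Several of our tools have well-known sources. Section \ref{s3} uses the dressing
method of Zakharov and Shabat \cite{ZS} in loop group form (cf.\ \cite{SW}), a
vanishing lemma of the type found in \cite{Zh}, and Krichever's uniqueness
argument for Baker--Akhiezer functions \cite{Kr}. The closest precursor of our
potentials known to us is the observation of Chabanov and Zakhariev \cite{CZ}
that channels with different thresholds admit localized transparent couplings
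without bound states. One may think of $Q_X$ as a nonlinear superposition of
infinitely many such couplings over a finite-band background. Gluing infinitely
many well-separated solutions by a fixed point argument is familiar in other
settings \cite{MA}, \cite{Ts}. The point here is that the gluing preserves the
spectrum and its multiplicity exactly, and that the phases of the background can
be steered as well.

Section \ref{s2} collects facts on scalar finite-band potentials. Section
\ref{s3} associates matrix potentials with loops and reduces the problem to a
difference equation for loops. We solve this equation and construct \eqref{1.4}
in Section \ref{s4}. Section \ref{s5} treats ergodic potentials and Lyapunov
exponents.

\section{Scalar Backgrounds and Their Multipliers}\label{s2}

We write $A^\top$ for the transpose of $A$. A prime denotes $d/dx$, and a dot
denotes differentiation in the spectral parameter. We put $\kappa=z^{1/2}$ with
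$\Im\kappa>0$ for $z\notin[0,\infty)$. A scalar or matrix function of $z$ is
called \emph{real} if $f(\bar z)=\overline{f(z)}$ entrywise. The following
assumptions are in force in Sections \ref{s2} and \ref{s3}.

\begin{hypothesis}\label{h2.1}
$(i)$ For $1\leq j\leq m$, let $N_j\geq0$, $E_{j,0}<\dots<E_{j,2N_j}$, and
\[
\Sigma_j=\bigcup_{l=0}^{N_j-1}[E_{j,2l},E_{j,2l+1}]\cup[E_{j,2N_j},\infty),
\qquad \Sigma=\bigcup_{j=1}^m\Sigma_j,\qquad N=\sum_{j=1}^mN_j.
\]
$(ii)$ Let $D_1,\dots,D_p$, $p\geq1$, be open discs whose closures are disjoint
from each other and from $\Sigma$, and whose union is symmetric about $\R$. Put
$\Gamma=\bigcup_k\partial D_k$ and $\E=\C\setminus\bigcup_k\overline{D_k}$.
\end{hypothesis}

Define
\[
R_j(z)=\prod_{l=0}^{2N_j}(z-E_{j,l}),\qquad
F_j(z)=\prod_{l=1}^{N_j}(z-E_{j,2l}),\qquad w_j=iR_j^{1/2}/F_j,
\]
where $R_j^{1/2}$ is holomorphic off $\Sigma_j$ and asymptotic to
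$\kappa^{2N_j+1}$. Then $w_j$ is a Herglotz function. The functions $w_j^{\pm1}$
are real and holomorphic on $\C\setminus\Sigma_j$, and $O(|z-E|^{-1/2})$ at each
band edge $E$. In the interior of $\Sigma_j$ one has
$w_j(\lambda\pm i0)=\pm i|w_j(\lambda)|$. The matrix $W=\diag(w_1,\dots,w_m)$ is
an odd meromorphic function of $\kappa$ near infinity, and
$W=i\kappa(I_m+O(\kappa^{-2}))$. Hence, if $u$ and $v$ are holomorphic for large
$|z|$ and $f_\pm=u\pm vW$, then
\begin{equation}\label{2.1}
\widetilde f(\kappa)=f_\pm(\kappa^2),\qquad \pm\Im\kappa>0,
\end{equation}
extends to a single function holomorphic for all large $|\kappa|$.

We use the following classical facts (see \cite[Ch.~8]{Le}, or the case $m=1$ of
\cite[Sect.~4 and Lemma 5.8]{GS}). There is a bounded real-analytic real
potential $q_j$ with spectrum $\Sigma_j$ whose half-line Weyl--Titchmarsh
functions are
\[
m_{j,\pm}(z,x)=\frac{\pm iR_j(z)^{1/2}-K_j(z,x)}{F_j(z,x)},\qquad
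m_{j,\pm}(z,0)=\pm w_j(z).
\]
Here $F_j(\cdot,x)$ is a monic polynomial of degree $N_j$ with zeros in the closed
gaps, $K_j(\cdot,x)$ is a polynomial of smaller degree, and all coefficients are
real-analytic in $x$. Let $Q^0=\diag(q_1,\dots,q_m)$, let $\cY^0(z,x)$ be the
associated $2m\times2m$ fundamental matrix with $\cY^0(z,0)=I_{2m}$, and put
\begin{equation}\label{2.2}
\cN(z,x)=\cY^0(z,x)\begin{pmatrix}I_m&I_m\\W&-W\end{pmatrix}
=\begin{pmatrix}\psi_+&\psi_-\\\psi_+'&\psi_-'\end{pmatrix}.
\end{equation}
The diagonal entries of $\psi_\pm$ are $\exp\int_0^xm_{j,\pm}(z,y)\,dy$. Therefore
\begin{equation}\label{2.3}
\widetilde\psi(\kappa,x)e^{-i\kappa x}=I_m+\xi^0(x)\kappa^{-1}+O(\kappa^{-2})
\end{equation}
is jointly analytic in $1/\kappa$ near $0$ and in $x$, and $2i(\xi^0)'=Q^0$.

Next we recall some potential theory. Let $G_j(z,\zeta)$ be the Green function of
$\C\setminus\Sigma_j$, with singularity $-\log|z-\zeta|$. Let $M_j$ be the Martin
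function, that is, the positive harmonic function on $\C\setminus\Sigma_j$ which
vanishes on $\Sigma_j$ and for which $M_j-\Im\kappa$ is bounded. The
\emph{period} of a harmonic function around a band or a disc is $(2\pi)^{-1}$
times its outward flux through a small surrounding curve. We write $\per_jh$ for
the vector of periods of $h$ around the $N_j$ bounded bands of $\Sigma_j$. We
regard it as an element of $\R^N=\bigoplus_j\R^{N_j}$, with zeros in the other
summands. Put
\begin{equation}\label{2.4}
\omega_j(\zeta)=\per_jG_j(\cdot,\zeta),\qquad \eta=\sum_{j=1}^m\per_jM_j.
\end{equation}
The components of $\omega_j(\zeta)$ in $\R^{N_j}$ are the harmonic measures at
$\zeta$ of the bounded bands of $\Sigma_j$.

Let $\gA$ be the Banach algebra of functions on $\Gamma$ with absolutely
convergent Fourier series on each circle, normed by the largest of the $\ell^1$
norms. Then $\gA=\gA_+\oplus\gA_-$, where the elements of $\gA_+$ extend
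holomorphically into all the discs, and those of $\gA_-$ extend holomorphically
to $\E$ and vanish at infinity. The projection $P_-$ onto $\gA_-$ takes the sum
of the principal parts.

\begin{definition}\label{d2.2}
A \emph{multiplier of length $\ell>0$} for $\Sigma_j$ is a real, zero-free,
holomorphic function $\rho$ on $\E\setminus\Sigma_j$ with the following
properties: it is continuous up to $\Gamma$, where it defines an invertible
element of $\gA$; $|\rho|\to1$ at every point of $\Sigma_j$; and
$\rho e^{-i\kappa\ell}\to1$ as $z\to\infty$. A \emph{diagonal multiplier} of
length $\ell$ is a matrix $\Lambda=\diag(\rho_1,\dots,\rho_m)$ in which each
$\rho_j$ is a multiplier of length $\ell$ for $\Sigma_j$.
\end{definition}

\begin{lemma}\label{l2.3}
$(i)$ Let $h$ be harmonic on $\E\setminus\Sigma_j$ with $h(\bar z)=h(z)$. Suppose
that $h\to0$ at every point of $\Sigma_j$, that $h+\ell\Im\kappa$ is bounded near
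infinity, and that the periods of $h$ around the discs and the bounded bands are
integers. Then $h=\log|\rho|$ for a unique holomorphic $\rho$ with
$\rho e^{-i\kappa\ell}\to1$ at infinity, and $\rho$ is real.

$(ii)$ If $\rho$ is a multiplier for $\Sigma_j$, then
$\rho^{\pm1}=\rho_e\pm\rho_oR_j^{1/2}$ with $\rho_e,\rho_o$ holomorphic in $\E$.
Consequently, $(u\pm vw_j)\rho^{\pm1}=u_1\pm v_1w_j$, where
\begin{equation}\label{2.5}
(u_1,v_1)=(u,v)\begin{pmatrix}\rho_e&-i\rho_oF_j\\ i\rho_oR_j/F_j&\rho_e
\end{pmatrix},
\end{equation}
and this matrix is holomorphic in $\E$ with determinant one.
\end{lemma}

\begin{proof}
$(i)$ The condition on the periods gives $\rho$ up to a unimodular factor. As a
function of $1/\kappa$, $h+\ell\Im\kappa$ is bounded and harmonic in a half-disc
and vanishes on the punctured diameter. By reflection, $\rho e^{-i\kappa\ell}$ is
holomorphic at $\kappa=\infty$ with a unimodular value, which we normalize to
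$1$. Uniqueness implies that $\rho$ is real.

$(ii)$ By reflection, $\rho$ continues analytically through the interior of each
band from either side, and
$\rho(\lambda-i0)=\overline{\rho(\lambda+i0)}=\rho(\lambda+i0)^{-1}$. Thus
$\rho_e=(\rho+\rho^{-1})/2$ and $\rho_o=(\rho-\rho^{-1})/(2R_j^{1/2})$ have no
jump. They are $O(|z-E|^{-1/2})$ at each band edge $E$, so these singularities
are removable. The rest is a computation, in which one uses that $F_j$ divides
$R_j$.
\end{proof}

\section{Dressing by Loops}\label{s3}

We now couple the $m$ scalar channels through the discs. An \emph{admissible
loop} is a real element $g\in\gA^{m\times m}$ with $\|g-I_m\|<1$. For invertible
$g$ we put
\begin{equation}\label{3.1}
\widehat g=W^{-1}(g^\top)^{-1}W,\quad\text{so that}\quad
gW^{-1}\widehat g^{\,\top}=W^{-1}.
\end{equation}
The map $g\mapsto\widehat g$ is multiplicative, preserves $GL_m(\gA_+)$, and
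inverts diagonal matrices.

\begin{definition}\label{d3.1}
Let $\gB(g)$ be the space of pairs $f_\pm=u\pm vW$, where $u,v$ are row vectors
holomorphic in $\E$ and continuous up to $\Gamma$ with boundary values in $\gA$,
such that $f_+g$ and $f_-\widehat g$ have entries in $\gA_+$.
\end{definition}

By \eqref{3.1} and Morera's theorem, for any two pairs $f_\pm,e_\pm$ in $\gB(g)$,
\begin{equation}\label{3.2}
f_+W^{-1}e_-^\top\ \text{ extends holomorphically to }\C\setminus\Sigma.
\end{equation}

\begin{lemma}\label{l3.2}
Let $g$ be admissible and $x\in\R$. If $f_\pm\in\gB(g)$ and
$\widetilde f(\kappa)e^{-i\kappa x}=O(\kappa^{-1})$, then $f_\pm=0$.
\end{lemma}

\begin{proof}
Write $f^\sharp(z)=\overline{f(\bar z)}$. Since $g$ and $W$ are real,
$f_\pm^\sharp\in\gB(g)$. Hence $\Theta=f_+W^{-1}(f_-^\sharp)^\top$ is holomorphic
on $\C\setminus\Sigma$. The exponential factors cancel, so
$\Theta=O(|z|^{-3/2})$ at infinity. Near $\Sigma$,
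\[
\Theta=uW^{-1}(u^\sharp)^\top-vW(v^\sharp)^\top+v(u^\sharp)^\top-u(v^\sharp)^\top.
\]
Thus $\Theta=O(|z-E|^{-1/2})$ at band edges, and
\[
\Theta(\lambda+i0)-\Theta(\lambda-i0)
=-2i\sum_{j:\,\lambda\in\Sigma_j}\big(|w_j|^{-1}|u_j|^2+|w_j||v_j|^2\big).
\]
By Cauchy's theorem this jump has integral zero. So $u_j$ and $v_j$ vanish on
$\Sigma_j$, and hence on $\E$.
\end{proof}

\begin{theorem}\label{t3.3}
For admissible $g$ and $x\in\R$ there is a unique pair of $m\times m$ matrices
$\Psi_{\pm,g}(z,x)=U\pm VW$ whose rows form pairs in $\gB(g)$ and which satisfy
\begin{equation}\label{3.3}
\widetilde\Psi_g(\kappa,x)e^{-i\kappa x}=I_m+\xi(x)\kappa^{-1}+O(\kappa^{-2}).
\end{equation}
The matrices $U,V$ are real. They and $Q_g=2i\xi'$ depend real-analytically on
$(x,g)$. The potential $Q_g$ is real symmetric,
\begin{equation}\label{3.4}
-\Psi_{\pm,g}''+Q_g\Psi_{\pm,g}=z\Psi_{\pm,g},
\end{equation}
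and $\cY_g=\left(\begin{smallmatrix}U&V\\U'&V'\end{smallmatrix}\right)$ is a
symplectic fundamental matrix of \eqref{3.4} for every $z\in\overline{\E}$.
\end{theorem}

\begin{proof}
Uniqueness follows from Lemma \ref{l3.2}. The matrix $\cN=\cN(\cdot,x)$ in
\eqref{2.2} belongs to $GL_{2m}(\gA_+)$. Put
$\mathcal K=\cN\diag(g,\widehat g)\cN^{-1}$ and consider
\[
T\sigma=P_-(\sigma\mathcal K),\qquad \sigma\in\gA_-^{1\times2m}.
\]
The commutator of $P_-$ with multiplication by a rational function has finite
rank, and rational functions are dense in $\gA$. Hence $T$ is Fredholm
(cf.\ \cite{CG}). Deforming $g$ linearly to $I_m$ shows that its index is zero. If
$T\sigma=0$, then $(f_+,f_-)=\sigma\cN$ satisfies the hypotheses of Lemma
\ref{l3.2}, by \eqref{2.3} and $\sigma=O(z^{-1})$. So $T$ is invertible.

Let $\sigma=(\sigma_1,\sigma_2)\in\gA_-^{m\times2m}$ solve
$T\sigma=-P_-((I_m,0)\mathcal K)$ row by row, and put
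\[
(U,V)=(I_m+\sigma_1,\sigma_2)\cY^0,\qquad
(\Psi_+,\Psi_-)=(I_m+\sigma_1,\sigma_2)\cN.
\]
The rows lie in $\gB(g)$, and \eqref{3.3} holds with
$\xi=\xi^0+i\lim_{z\to\infty}z\sigma_2$. The solution $\sigma$ is real by
uniqueness, and it is analytic in $(x,g)$ because $T$ is. Thus
\begin{equation}\label{3.5}
Q_g=Q^0-2\frac{d}{dx}\lim_{z\to\infty}z\sigma_2(z,x)
\end{equation}
is real-valued and analytic. Since $\gB(g)$ does not depend on $x$, the rows of
$-\Psi_\pm''+(Q_g-z)\Psi_\pm$ lie in $\gB(g)$. By \eqref{3.3} and $Q_g=2i\xi'$,
Lemma \ref{l3.2} applies to them. This proves \eqref{3.4}.

By \eqref{3.2}, the functions
\begin{align}
\Psi_+W^{-1}\Psi_-^\top-\Psi_-W^{-1}\Psi_+^\top&=2(VU^\top-UV^\top),\label{3.6}\\
\Psi_+'W^{-1}\Psi_-^\top-\Psi_-'W^{-1}\Psi_+^\top&=2(V'U^\top-U'V^\top)\label{3.7}
\end{align}
are entire. At infinity they equal $-2i(\xi-\xi^\top)\kappa^{-2}+O(\kappa^{-3})$
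and $2I_m+O(\kappa^{-1})$, respectively. Hence \eqref{3.6} vanishes,
$\xi=\xi^\top$, and \eqref{3.7} equals $2I_m$. Differentiating \eqref{3.7} gives
$V'(U')^\top=U'(V')^\top$. These three identities say that $\cY_g$ is symplectic.
\end{proof}

Translation of $Q_g$ corresponds to multiplication of $g$ by a diagonal
multiplier.

\begin{lemma}\label{l3.4}
Let $g_0,g_1$ be admissible, and let $\Lambda$ be a diagonal multiplier of length
$\ell$ such that $B=g_1^{-1}\Lambda g_0\in GL_m(\gA_+)$. Then
\[
\Psi_{\pm,g_0}(z,x+\ell)=\Psi_{\pm,g_1}(z,x)\Lambda(z)^{\pm1},\qquad
Q_{g_0}(x+\ell)=Q_{g_1}(x).
\]
\end{lemma}

\begin{proof}
We have $\Psi_{+,g_1}\Lambda g_0=\Psi_{+,g_1}g_1B$ and
$\Psi_{-,g_1}\Lambda^{-1}\widehat g_0=\Psi_{-,g_1}\widehat g_1\widehat B$.
Together with Lemma \ref{l2.3}\,$(ii)$, this shows that the rows of
$\Psi_{\pm,g_1}\Lambda^{\pm1}$ lie in $\gB(g_0)$. They satisfy \eqref{3.3} with
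$x+\ell$ in place of $x$, so the claim follows from uniqueness.
\end{proof}

\begin{theorem}\label{t3.5}
Let $\{x_n\}_{n\in\Z}\subset\R$ have gaps $L_n=x_{n+1}-x_n$ lying between two
positive constants. Let the $g_n$ lie in a compact set of admissible loops, and
let $\Lambda_n=\diag(\rho_{n,j})$ be diagonal multipliers of length $L_n$ with
$\sup_{n,j}\max_\Gamma|\rho_{n,j}|<1$. Suppose that
\begin{equation}\label{3.8}
g_{n+1}^{-1}\Lambda_ng_n\in GL_m(\gA_+),\qquad n\in\Z.
\end{equation}
Then $Q(x)=Q_{g_n}(x-x_n)$ is independent of $n$ and bounded. The spectrum of
$H_Q$ is purely absolutely continuous, of multiplicity
$2\,\#\{j\mid\lambda\in\Sigma_j\}$ at a.e.\ $\lambda$. If $\lambda$ is not a band
edge, the equation $-\psi''+Q\psi=\lambda\psi$ has at least that many linearly
independent bounded solutions.
\end{theorem}

\begin{proof}
We may assume $x_0=0$, and we drop the subscript $g_0$. Define $\Pi_0=I_m$ and
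$\Pi_{n+1}=\Lambda_n\Pi_n$ for $n\in\Z$. Lemma \ref{l3.4} gives
\begin{equation}\label{3.9}
Q(x_n+s)=Q_{g_n}(s),\qquad \Psi_\pm(z,x_n+s)=\Psi_{\pm,g_n}(z,s)\Pi_n(z)^{\pm1}.
\end{equation}
By compactness, $Q$ is bounded. Likewise, the $j$th columns $u_j,v_j$ of $U,V$ are
bounded in $x$ when $\lambda$ is interior to $\Sigma_j$, since
$|\rho_{n,j}(\lambda+i0)|=1$ there.

The function $\log|\rho_{n,j}|$ is bounded above, vanishes on $\Sigma_j$, and is
at most a fixed negative constant on $\Gamma$. By the maximum principle,
\begin{equation}\label{3.10}
\sup_n|\rho_{n,j}(z)|<1,\qquad z\in\E\setminus\Sigma_j.
\end{equation}
Thus $\Psi_\pm(z,x)$ decays exponentially as $x\to\pm\infty$ for
$z\in\E\setminus\R$. In view of the values of \eqref{3.6} and \eqref{3.7}, the
integral kernel of $(H_Q-z)^{-1}$ for such $z$ is
\[
\mathcal G(z,x,y)=-\tfrac12\Psi_\pm(z,x)W(z)^{-1}\Psi_\mp(z,y)^\top,
\qquad x\gtrless y.
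\]
By \eqref{3.2}, $\mathcal G$ extends holomorphically to $\C\setminus\Sigma$, so
$H_Q$ has no spectrum off $\Sigma$. Near $\Sigma$ the kernel differs by a
holomorphic function from
\[
-\tfrac12\big(U(z,x)W^{-1}U(z,y)^\top-V(z,x)WV(z,y)^\top\big).
\]
It therefore has continuous boundary values, except for singularities of order
$|z-E|^{-1/2}$ at band edges. By Stone's formula, the spectral measure of a
compactly supported continuous $f$ is
\[
\frac1{2\pi}\sum_{j:\,\lambda\in\Sigma_j}\bigg(|w_j|^{-1}
\Big|\int u_j^\top f\,dx\Big|^2+|w_j|\Big|\int v_j^\top f\,dx\Big|^2\bigg)d\lambda.
\]
In other words, the $2m\times2m$ spectral matrix measure of $H_Q$ is
$\cY(\lambda,0)\mathcal D(\lambda)\cY(\lambda,0)^\top d\lambda$, where
$\mathcal D$ is diagonal with exactly $2\,\#\{j\mid\lambda\in\Sigma_j\}$ nonzero
entries. Since $\cY$ is invertible, the theorem follows.
\end{proof}

\section{Isospectral Sets for Nonuniform Multiplicity Functions}\label{s4}

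In this section we solve \eqref{3.8} for arbitrary sequences $L_n$ close to a
large constant, and deduce our principal result. Throughout, $\nu$ is nonuniform,
so $m\geq2$. We begin by choosing the background and the discs. We shall use the
following remark: a harmonic function on a symmetric domain which is even under
conjugation and constant on a real interval is constant, because its gradient
vanishes on that interval.

\begin{lemma}\label{l4.1}
There are sets $\Sigma_j$ as in Hypothesis \ref{h2.1}\,$(i)$, with $N\geq1$, and
an open interval $J\subset(-\infty,\min\Sigma)$ such that:

$(i)$ $\#\{j\mid\lambda\in\Sigma_j\}=\nu(\lambda)$ for all but finitely many
$\lambda$.

$(ii)$ $\Sigma_i\setminus\Sigma_j$ contains an open interval whenever $i\neq j$.

$(iii)$ $M_1<M_2<\dots<M_m$ on $J$.
\end{lemma}

\begin{proof}
Choose a bounded interval $K$ on which $\nu$ has a constant value $l$ with
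$0<l<m$. Divide $K$ into subintervals labelled by the $l$-element subsets of
$\{1,\dots,m\}$. Let $\Sigma_j$ be the closure of the interior of the union of
$\{\nu\geq j\}\setminus K$ and the subintervals whose labels contain $j$. This
gives $(i)$ and $(ii)$. Since half-lines are nested, $N\geq1$. By the preceding
remark and $(ii)$, the real-analytic functions $M_i-M_j$, $i\neq j$, do not
vanish identically on $(-\infty,\min\Sigma)$. So $(iii)$ holds on some interval
after relabelling.
\end{proof}

The next lemma will let us return the background to its initial phase after each
step, whatever the length of the step.

\begin{lemma}\label{l4.2}
There are $p\geq1$, indices $j_1,\dots,j_p\in\{1,\dots,m-1\}$, and a compact set
$\mathfrak K\subset J^p$ of $p$-tuples with distinct entries such that the
functions $\Omega_k=\omega_{j_k}-\omega_{j_k+1}$ have the following properties.

$(i)$ The vectors $\dot\Omega_k(z_k)$ span $\R^N$ for every
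$(z_1,\dots,z_p)\in\mathfrak K$.

$(ii)$ The map $(z_1,\dots,z_p)\mapsto\sum_k\Omega_k(z_k)$ takes $\mathfrak K$
onto $\R^N/\Z^N$.
\end{lemma}

\begin{proof}
Suppose that $e\in\R^N$ is orthogonal to
$\dot\omega_j(\zeta)-\dot\omega_{j+1}(\zeta)$ for all $\zeta\in J$ and $j<m$. The
function $h_j=e\cdot\omega_j$ is harmonic off $\Sigma_j$. Its boundary values are
zero on the unbounded band and equal the components of $e$ on the bounded bands.
The difference $h_j-h_{j+1}$ is constant on $J$, and hence everywhere. Thus
$h_{j+1}$ is constant on an interval in $\Sigma_j\setminus\Sigma_{j+1}$, so
$h_{j+1}=0$. In the same way $h_j=0$. Therefore $e=0$.

Consequently, we can choose $j_k$ and $\zeta_k\in J$, $1\leq k\leq N$, such that
the $\dot\Omega_k(\zeta_k)$ form a basis of $\R^N$. After a small perturbation the
$\zeta_k$ are distinct. The map $\Phi(z_1,\dots,z_N)=\sum_k\Omega_k(z_k)$ is a
diffeomorphism from an open set $O$, contained in a product of disjoint
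subintervals of $J$, onto an open ball $B$. Choose an integer $P\geq3$ so large
that $PB$ contains a closed unit cube. Put $p=PN$ and repeat the indices $P$
times.

For $\theta\in PB$, consider the nonempty set of $(\theta_1,\dots,\theta_P)\in
B^P$ with sum $\theta$. Fix $a\neq b$ and $k$. The subset on which
$\Phi^{-1}(\theta_a)$ and $\Phi^{-1}(\theta_b)$ have the same $k$th coordinate is
closed and nowhere dense, since one may vary $\theta_a$ freely and compensate in a
third variable. Hence the open set of points of $O^P$ with distinct entries is
mapped onto $\R^N/\Z^N$. The map is a submersion and the torus is compact, so
finitely many compact neighborhoods suffice to cover it. Let $\mathfrak K$ be
their union.
\end{proof}

\begin{hypothesis}\label{h4.3}
Given a large number $L$, put $r=L^{-2}$ and choose
$(z_1,\dots,z_p)\in\mathfrak K$ with
\begin{equation}\label{4.1}
L\eta+\sum_{k=1}^p\Omega_k(z_k)\in\Z^N.
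\end{equation}
Let $D_k$ be the disc of radius $r$ about $z_k$.
\end{hypothesis}

The positive constants $c,C$ below, and those implicit in $O(\cdot)$, are uniform
on $\mathfrak K$ and independent of $L$ and $n$. Objects associated with a second
sequence or point set are marked by a check.

\begin{lemma}\label{l4.4}
Assume Hypothesis \ref{h4.3} with $L$ sufficiently large. To each sequence
$(L_n)\in[L,L+L^{-4}]^{\Z}$ one can assign admissible loops $g_n$ and diagonal
multipliers $\Lambda_n$ of length $L_n$ satisfying \eqref{3.8}. The assignment
commutes with the shift in $n$, and
\begin{gather}
\|g_n-I_m\|\leq e^{-cL},\qquad
\|g_n-\check g_n\|\leq e^{-cL}\sup_{l\in\Z}2^{-|l-n|}|L_l-\check L_l|,\label{4.2}\\
\log|\rho_{n,j}|=-LM_j(z_k)+O(\log L)\quad\text{on }\partial D_k.\label{4.3}
\end{gather}
\end{lemma}

\begin{proof}
Write $L_n=L+r^2s_n$ with $s_n\in[0,1]$, and use the variable $t=(z-z_k)/r$ near
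$D_k$. Let $\ga$ be the algebra of series $\sum_lf_lt^l$ with real summable
coefficients. Let $\ga_-$ and $\ga_+$ be the parts with $l<0$ and $l\geq0$, let
$\pi_-$ be the projection onto $\ga_-$, and let $[f]=f_{-1}$. Our unknowns are
\[
y_n=(\varphi_{n,k},\chi_{n,k},\alpha_{n,k},\beta_{n,k})_{1\leq k\leq p}
\in\ga_-^{4p},\qquad \|y_n\|\leq1,\quad n\in\Z.
\]

\emph{Step 1. The multipliers.} For $f\in\ga_-$, let $\mathcal H_{j,k}f$ be
$\Re f((z-z_k)/r)$ minus the bounded harmonic function on $\C\setminus\Sigma_j$
with the same boundary values on $\Sigma_j$. By the maximum principle the
subtracted term is $O(r\|f\|)$. We have
$\mathcal H_{j,k}t^{-1}=r\,\partial_\zeta G_j(\cdot,\zeta)|_{\zeta=z_k}$, the
derivative being taken along $\R$, and $f-[f]t^{-1}=O(r^2\|f\|)$ on $\Sigma_j$.
Hence
\begin{equation}\label{4.4}
\per_j\mathcal H_{j,k}f=r[f]\,\dot\omega_j(z_k)+O(r^2\|f\|).
\end{equation}
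We seek $\rho_{n,j}$ with $\log|\rho_{n,j}|=h_{n,j}$, where
\begin{equation}\label{4.5}
\begin{split}
h_{n,j}=-L_nM_j&+\sum_{k:\,j_k=j}\big(-G_j(\cdot,z_k)+\mathcal H_{j,k}\chi_{n,k}\big)\\
&+\sum_{k:\,j_k+1=j}\big(G_j(\cdot,z_k)+\mathcal H_{j,k}\varphi_{n,k}\big).
\end{split}
\end{equation}
This function satisfies all hypotheses of Lemma \ref{l2.3}\,$(i)$ with
$\ell=L_n$, except possibly the one on the periods around the bands. We require
$\sum_j\per_jh_{n,j}$ to equal the negative of the integer vector \eqref{4.1}.
By \eqref{4.4}, after division by $r$ this requirement reads
\begin{equation}\label{4.6}
\sum_{k=1}^p\big([\chi_{n,k}]\dot\omega_{j_k}(z_k)
+[\varphi_{n,k}]\dot\omega_{j_k+1}(z_k)\big)-rs_n\eta+\mathcal Ry_n=0,
\end{equation}
where $\mathcal R$ is a linear map of norm $O(r)$.

Fix $k$ and consider a disc about $z_k$ of small radius independent of $L$. If
$j\notin\{j_k,j_k+1\}$, then $h_{n,j}$ is harmonic in this disc. For $j=j_k$, the
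function $h_{n,j}-\log|t|-\Re\chi_{n,k}$ extends harmonically to it and equals
$\log r-L_nM_j+h^0+h^1$. Here $h^0=O(1)$ does not depend on $y_n$ or $s_n$, and
$h^1=O(r\|y_n\|)$ is linear in $y_n$. The case $j=j_k+1$ is the same, with
$\varphi_{n,k}$ in place of $\chi_{n,k}$ and the signs of both logarithms
reversed. Expanding about $z_k$, we obtain
\begin{equation}\label{4.7}
\begin{aligned}
h_{n,j_k}&=\log|c_kZ^+_{n,k}|,&
Z^+_{n,k}&=t\exp(\chi_{n,k}+\chi^+_{n,k}),\\
h_{n,j_k+1}&=\log|c_k\eps_kZ^-_{n,k}|,\qquad&
Z^-_{n,k}&=t^{-1}\exp(\varphi_{n,k}+\varphi^+_{n,k}).
\end{aligned}
\end{equation}
Here $\chi^+_{n,k},\varphi^+_{n,k}\in\ga_+$ are affine functions of $(y_n,s_n)$,
with constant terms $O(Lr)=O(L^{-1})$ and linear parts of norm $O(r)$. The real
constants $c_k,\eps_k$ do not depend on $n$, $y_n$, or $s_n$, and
\[
\log|c_k|=-LM_{j_k}(z_k)+O(\log L),\qquad
\log|c_k\eps_k|=-LM_{j_k+1}(z_k)+O(\log L).
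\]
By Lemma \ref{l4.1}\,$(iii)$,
\begin{equation}\label{4.8}
0<|\eps_k|\leq e^{-cL}.
\end{equation}

If \eqref{4.6} holds, Lemma \ref{l2.3}\,$(i)$ provides $\rho_{n,j}$. On the real
axis to the left of $\Sigma$, this function is positive near $-\infty$, has no
zeros outside the discs, and changes sign across $D_k$ exactly when
$j\in\{j_k,j_k+1\}$. Its sign at $z_k+r$ is thus known in advance. Since
$Z^\pm_{n,k}>0$ at $t=1$, we can fix the signs of $c_k$ and $\eps_k$ once and for
all so that \eqref{4.6} implies
\begin{equation}\label{4.9}
\rho_{n,j_k}=c_kZ^+_{n,k},\qquad \rho_{n,j_k+1}=c_k\eps_kZ^-_{n,k}
\qquad\text{on }\partial D_k.
\end{equation}
The other $\rho_{n,j}$ are holomorphic and zero-free near $\overline{D_k}$. So
\eqref{4.6} implies that $\Lambda_n=\diag(\rho_{n,j})$ is a diagonal multiplier of
length $L_n$ satisfying \eqref{4.3}.

\emph{Step 2. The loops.} We suppress the index $k$. On $\partial D_k$ let $g_n$
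agree with $I_m$ except in the rows and columns $j_k+1,j_k$, taken in this order,
where it is
\begin{equation}\label{4.10}
\begin{pmatrix}1&|\eps|^{1/2}a_n\\\eps|\eps|^{-1/2}b_n&1\end{pmatrix},
\qquad a_n=t^{-1}+\alpha_{n-1},\quad b_n=t^{-1}+\beta_n.
\end{equation}
Its determinant $\Delta_n=1-\eps a_nb_n$ is close to $1$. By \eqref{4.9}, the
corresponding block of $g_{n+1}^{-1}\Lambda_ng_n$ is
\[
\frac{c_k}{\Delta_{n+1}}\begin{pmatrix}
\eps(Z_n^--Z_n^+a_{n+1}b_n)&-|\eps|^{1/2}(Z_n^+a_{n+1}-\eps Z_n^-a_n)\\
\eps|\eps|^{-1/2}(Z_n^+b_n-\eps Z_n^-b_{n+1})&Z_n^+-\eps^2Z_n^-a_nb_{n+1}
\end{pmatrix}.
\]
The determinant of this block is $c_k^2\eps Z_n^+Z_n^-\Delta_n/\Delta_{n+1}$, which
has no zeros on the circle and has winding number zero. The block is therefore
invertible over $\ga_+$ as soon as its entries lie in $\ga_+$. Hence \eqref{3.8}
follows from \eqref{4.6} and the equations
\begin{equation}\label{4.11}
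\begin{aligned}
\pi_-\big(\Delta_{n+1}^{-1}(Z_n^--Z_n^+a_{n+1}b_n)\big)&=0,\\
\pi_-\big(\Delta_{n+1}^{-1}(Z_n^+a_{n+1}-\eps Z_n^-a_n)\big)&=0,\\
\pi_-\big(\Delta_{n+1}^{-1}(Z_n^+b_n-\eps Z_n^-b_{n+1})\big)&=0,\\
\pi_-\big(\Delta_{n+1}^{-1}(Z_n^+-\eps^2Z_n^-a_nb_{n+1})\big)&=0,
\end{aligned}
\end{equation}
imposed for every $k$ and $n$. These equations make sense whether or not
\eqref{4.6} holds.

\emph{Step 3. The linear part.} Set $\eps$, $\chi^+$, and $\varphi^+$ equal to
zero in \eqref{4.11}. The left-hand sides then depend only on $y_n$ and vanish at
$y_n=0$. Their derivative at that point is
\[
\mathcal L_0(\varphi,\chi,\alpha,\beta)=\big(t^{-1}(\varphi-\chi)-\alpha-\beta,\
\chi+\pi_-(t\alpha),\ \chi+\pi_-(t\beta),\ \pi_-(t\chi)\big).
\]
The operator $\mathcal L_0$ on $\ga_-^4$ has a bounded right inverse. Indeed, the
value $(f_1,f_2,f_3,f_4)$ is attained at
\[
\chi=\frac{f_4}t,\qquad\alpha=\frac{f_2-\chi}t,\qquad
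\beta=\frac{f_3-\chi-[f_1]}t,\qquad\varphi=\chi+t(f_1+\alpha+\beta),
\]
where $\varphi\in\ga_-$ because $[f_1+\alpha+\beta]=0$. Moreover, $\mathcal L_0$
annihilates
\[
(\varphi,\chi,\alpha,\beta)=(-t^{-1},t^{-1},-t^{-2},-t^{-2}).
\]
Adding this vector to the $k$th group of unknowns changes the sum in \eqref{4.6}
by $\dot\Omega_k(z_k)$. Let $\mathcal L\colon\ga_-^{4p}\to\ga_-^{4p}\times\R^N$
consist of $p$ copies of $\mathcal L_0$ and that sum. By Lemma
\ref{l4.2}\,$(i)$ and the compactness of $\mathfrak K$, $\mathcal L$ has a right
inverse $\mathcal S$ with $\|\mathcal S\|\leq C$.

\emph{Step 4. The fixed point.} The system \eqref{4.6}, \eqref{4.11} has the form
\[
\mathcal Ly_n+\mathcal E(y_{n-1},y_n,y_{n+1},s_n)=0,
\]
where $\mathcal E$ does not depend on $n$. By \eqref{4.8} and the bounds on
$\mathcal R$, $\chi^+$, and $\varphi^+$, we have $\|\mathcal E(0,0,0,s)\|\leq C/L$.
If the first three arguments have norm at most $\mu\leq1$, then $\mathcal E$ has
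Lipschitz constant at most $C(\mu+L^{-1})$ in them, and at most $Cr$ in $s$. Fix
$\mu$ small and then take $L$ large. The map
\[
(y_n)\mapsto\big(-\mathcal S\mathcal E(y_{n-1},y_n,y_{n+1},s_n)\big)
\]
is then a contraction, with constant $1/4$, of the closed ball of radius $\mu$ in
$\ell^\infty(\Z,\ga_-^{4p})$. Its fixed point solves the system, and by uniqueness
it commutes with the shift. For two sequences we have
\[
\|y_n-\check y_n\|\leq\tfrac14\max_{|l-n|\leq1}\|y_l-\check y_l\|+|s_n-\check s_n|.
\]
Multiplying by $2^{-|n-n_0|}$ and taking the supremum over $n$ gives
\[
\|y_{n_0}-\check y_{n_0}\|\leq2\sup_n2^{-|n-n_0|}|s_n-\check s_n|.
\]
Since $s_n=L^4(L_n-L)$, the bounds \eqref{4.2} now follow from \eqref{4.8} and
\eqref{4.10}, with a smaller $c$.
\end{proof}

We can now prove the principal result of this paper. For
$X\in\mathfrak X(L,\delta)$ we write $L_n=x_{n+1}-x_n$.

\begin{theorem}\label{t4.5}
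Let $\nu$ be a nonuniform multiplicity function. There is $L_0>0$ such that for
every $L\geq L_0$ there are $\delta>0$ and a map
$\mathfrak X(L,\delta)\ni X\mapsto Q_X\in\Iso(\nu)$ with the following properties.

$(i)$ The map is continuous, the $Q_X$ are uniformly bounded, and
$Q_{X-y}(x)=Q_X(x+y)$ for all $x,y\in\R$.

$(ii)$ There is a constant $C_L$ such that for all $X,\check X$, all $n\in\Z$,
and $|s|\leq2L$,
\[
\|Q_X(x_n+s)-Q_{\check X}(\check x_n+s)\|
\leq C_L\sup_{l\in\Z}2^{-|l-n|}|L_l-\check L_l|.
\]

$(iii)$ For $\lambda$ outside a fixed finite set, the equation
$-\psi''+Q_X\psi=\lambda\psi$ has at least $2\nu(\lambda)$ linearly independent
solutions that are bounded on $\R$.

$(iv)$ The potential $Q_{L\Z}$ has minimal period $L$.

$(v)$ The map is injective.
\end{theorem}

\begin{proof}
Let $\delta\leq L^{-4}$, take $g_n,\Lambda_n$ from Lemma \ref{l4.4}, and define
$Q_X(x)=Q_{g_n}(x-x_n)$. By \eqref{4.2}, $g_0$ is a continuous function on the
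compact space $[L,L+L^{-4}]^{\Z}$. Hence all the loops lie in one compact set of
admissible loops. By \eqref{4.3}, $|\rho_{n,j}|\leq1/2$ on $\Gamma$. Thus Theorem
\ref{t3.5} applies. It shows that $Q_X$ depends neither on $n$ nor on the
enumeration of $X$, that $Q_X\in\Iso(\nu)$, and that $(iii)$ holds. The map
$g\mapsto Q_g|_{[-2L,2L]}$ is locally Lipschitz by Theorem \ref{t3.3}, and hence
Lipschitz on compact sets. So $(i)$ and $(ii)$ follow from \eqref{4.2}.

To prove $(iv)$, note that for $X=L\Z$ the loop $g_n=g_*$ and the multiplier
$\Lambda_n=\diag(\rho_j)$ do not depend on $n$. By Lemma \ref{l3.4}, the
continuous invertible matrix
\begin{equation}\label{4.12}
\Phi_g(z)=\begin{pmatrix}\Psi_{+,g}&\Psi_{-,g}\\\Psi_{+,g}'&\Psi_{-,g}'
\end{pmatrix}(z,0)=\cY_g(z,0)\begin{pmatrix}I_m&I_m\\W&-W\end{pmatrix},
\end{equation}
with $g=g_*$, diagonalizes the transfer matrix over $[0,L]$ for
$z\in\partial D_1$. The eigenvalues are $\rho_j^{\pm1}$, and their moduli are
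distinct by \eqref{4.3} and Lemma \ref{l4.1}\,$(iii)$. Suppose that $L/d$ is a
period, with $d$ a positive integer. The transfer matrix over $[0,L/d]$ is a
$d$th root of the one over $[0,L]$, so it is diagonal in the same frame. Then
$\rho_{j_1}$ has a continuous $d$th root on $\partial D_1$. Its winding number is
$1$ by \eqref{4.9}, so $d=1$.

It remains to prove $(v)$. Since $N\geq1$, $Q^0$ is not constant. Fix $x_*$ with
$(Q^0)'(x_*)\neq0$. For $x$ in a fixed complex neighborhood of $x_*$, the norms of
$\cN^{\pm1}$, $W^{\pm1}$, and $P_-$ are bounded independently of $L$. So for
complex $g$ in a fixed small ball about $I_m$, the operator $T$ in the proof of
Theorem \ref{t3.3} is inverted by a Neumann series. Formula \eqref{3.5} then
defines a holomorphic function of $(x,g)$, bounded independently of $L$, which
equals $Q^0(x)$ at $g=I_m$. By Cauchy's estimates there is $\tau_0\in(0,1)$ such
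that, for large $L$,
\begin{equation}\label{4.13}
\|Q_g(x_*+\tau)-Q_g(x_*)\|\geq c|\tau|,\qquad
\|Q_g(x_*)-Q_{\check g}(x_*)\|\leq C\|g-\check g\|,
\end{equation}
whenever $|\tau|\leq\tau_0$ and $g,\check g$ are loops provided by Lemma
\ref{l4.4}.

Fix such an $L$. We claim that for small $\delta$, the equality
$Q_X=Q_{\check X}$ forces each point of $X$ to lie within $\tau_0$ of $\check X$.
Otherwise, translate an offending point to $0$, let $\delta\to0$, and pass to a
subsequence. By $(i)$ we obtain $Q_{L\Z}=Q_{L\Z+y}$ for some $y\notin L\Z$,
contradicting $(iv)$.

Thus, if $Q_X=Q_{\check X}$, we can enumerate $\check X$ so that
$\check x_n=x_n+\tau_n$ with $|\tau_n|\leq\tau_0$. Then
$Q_{\check g_n}(x)=Q_{g_n}(x+\tau_n)$ and $\check L_n-L_n=\tau_{n+1}-\tau_n$. By
\eqref{4.13} and \eqref{4.2},
\[
c|\tau_n|\leq\|Q_{\check g_n}(x_*)-Q_{g_n}(x_*)\|\leq2Ce^{-cL}\sup_l|\tau_l|.
\]
For $L_0$ large this gives $\tau_n=0$ for all $n$, that is, $X=\check X$.
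\end{proof}

\section{Ergodic Potentials and Lyapunov Exponents}\label{s5}

In this section $\nu$ is nonuniform, and $L,\delta$ are as in Theorem
\ref{t4.5}. We write $S$ for the left shift on sequences. Our first application
is a random displacement model in which every realization has the prescribed
purely absolutely continuous spectrum.

\begin{corollary}\label{c5.1}
Put $\ell=L+\delta/2$. For $\theta\in[0,1]^{\Z}$ let $Q^\theta=Q_X$ with
$X=\{n\ell+\delta\theta_n/2\}_{n\in\Z}$. Then $\theta\mapsto Q^\theta$ is a
continuous injection into $\Iso(\nu)$, and $Q^{S\theta}(x)=Q^\theta(x+\ell)$.
Changing the $\theta_l$ with $|l-n|\geq d\geq1$ changes $Q^\theta$ on
$[n\ell,(n+1)\ell]$ by at most $2\delta C_L2^{-d}$.
\end{corollary}

\begin{proof}
The set $X$ lies in $\mathfrak X(L,\delta)$ and determines $\theta$. Now apply
Theorem \ref{t4.5}.
\end{proof}

In particular, if the $\theta_n$ are independent and identically distributed, the
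correlations of $Q^\theta$ decay exponentially. There is no conflict with the
determinism theorem of \cite{KS}, since each $Q^\theta$ is real-analytic.

\begin{theorem}\label{t5.2}
Let $\{T^x\}_{x\in\R}$ be an aperiodic, ergodic, measure-preserving flow on a
standard probability space. There is a bounded measurable function $f$, with
values in the real symmetric $m\times m$ matrices, such that for all $\theta$ in
an invariant set of full measure the potential $x\mapsto f(T^x\theta)$ belongs to
$\Iso(\nu)$ and determines $\theta$. Thus the flow is isomorphic to translation
on $\Iso(\nu)$ with a suitable invariant measure.
\end{theorem}

\begin{proof}
Choose $A$ so large that every number exceeding $A-L-\delta$ is an integer
multiple of a number in $[L+\delta/2,L+\delta]$. By Ambrose's theorem \cite{Am},
the flow is a special flow whose roof function has a positive lower bound.
Inducing on the base of a tall Rokhlin tower, we obtain a measurable
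cross-section $Y$ all of whose return times exceed $A$. Fix a measurable
injection $e\colon Y\to(0,\delta/2)$.

Define $X(\theta)\in\mathfrak X(L,\delta)$ as follows. If $x<y$ are consecutive
times at which the orbit of $\theta$ visits $Y$, include the points $x$ and
$x+L+e(T^x\theta)$. Also include the points which divide the rest of $[x,y]$ into
the least possible number of equal parts with length in $[L+\delta/2,L+\delta]$.
Then $X(\theta)$ is measurable in $\theta$, and $X(T^x\theta)=X(\theta)-x$. The
gaps shorter than $L+\delta/2$ reveal the visiting times $x$ and the points
$T^x\theta\in Y$, so $X(\theta)$ determines $\theta$. By Theorem \ref{t4.5},
$f(\theta)=Q_{X(\theta)}(0)$ has the required properties.
\end{proof}

One might hope to recover almost periodicity by prescribing the Lyapunov
exponents in addition to $\nu$. By these we mean the limits, as $x\to\infty$, of
$x^{-1}$ times the logarithms of the $2m$ singular values of the transfer matrix
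over $[0,x]$. For a closed arc $K$ of the unit circle, of positive length, let
$\mathfrak U_K$ be the set of complex sequences $\gamma$ with
$\sup_n|\gamma_n|\leq1$ such that $\gamma_n=\langle\mathcal T_\gamma,\zeta^n\rangle$
for a distribution $\mathcal T_\gamma$ on the circle supported in $K$. In the
product topology, $\mathfrak U_K$ is compact, convex, infinite-dimensional, and
shift-invariant.

\begin{theorem}\label{t5.3}
There are an arc $K$ and a continuous injection
$\mathfrak U_K\ni\gamma\mapsto Q_{[\gamma]}\in\Iso(\nu)$ with
\[
Q_{[0]}=Q_{L\Z},\qquad Q_{[S\gamma]}(x)=Q_{[\gamma]}(x+L),
\]
such that for every $\gamma\in\mathfrak U_K$ and every $z\in\C$, the Lyapunov
exponents of $Q_{[\gamma]}$ exist and equal those of $Q_{L\Z}$.
\end{theorem}

\begin{proof}
Let $g_*$ and $\Lambda=\diag(\rho_j)$ belong to $Q_{L\Z}$, and put
$\varrho=\rho_1/\rho_2$. By \eqref{3.10} and Lemma \ref{l4.1}\,$(ii)$,
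$\log|\varrho|$ takes both signs in the connected set $\E\cap\{\Im z>0\}$. Its
zero set there is not discrete, so it contains a point $z_0$ with
$\dot\varrho(z_0)\neq0$. Choose a small disc $D$ about $z_0$ such that $\varrho$
is univalent near $\overline D$, and an arc $K\subset\varrho(D)$. We add $D$ and
its mirror image to the discs of Hypothesis \ref{h4.3}.

The function $C_\gamma(s)=\langle\mathcal T_\gamma,(s-\zeta)^{-1}\rangle$ is
holomorphic off $K$ and vanishes at infinity. Its expansions at $0$ and $\infty$
determine $\gamma$, and
\begin{equation}\label{5.1}
sC_\gamma(s)-C_{S\gamma}(s)=\gamma_0.
\end{equation}
Insert a smooth cutoff that equals $1$ near $K$ and is supported in $\varrho(D)$,
and expand in a Fourier series. This shows that $C_\gamma$ depends continuously on
$\gamma$, uniformly in a neighborhood of $\varrho(\partial D)$. Let $E_{12}$ be
the matrix unit. Put $g^\gamma=g_*$ on the old circles and
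\[
g^\gamma=I_m+\eps\,(C_\gamma\circ\varrho)\,E_{12}\quad\text{on }\partial D,
\]
and define $g^\gamma$ on the mirror circle so that it is real. For a small fixed
$\eps>0$, these loops form a compact set of admissible loops. The matrix
$B^\gamma=(g^{S\gamma})^{-1}\Lambda g^\gamma$ equals $g_*^{-1}\Lambda g_*$ on the
old circles, and by \eqref{5.1},
\begin{equation}\label{5.2}
B^\gamma=\Lambda+\eps\gamma_0\rho_2E_{12}\quad\text{on }\partial D.
\end{equation}
Hence $B^\gamma\in GL_m(\gA_+)$. Theorem \ref{t3.5}, with $x_n=nL$,
$g_n=g^{S^n\gamma}$, and $\Lambda_n=\Lambda$, shows that
$Q_{[\gamma]}=Q_{g^\gamma}$ lies in $\Iso(\nu)$ and has the stated covariance.
Continuity follows from Theorem \ref{t3.3}, and $Q_{[0]}=Q_{L\Z}$ by the
uniqueness assertion of that theorem.

We turn to the Lyapunov exponents. For $z\in\overline{\E}$, the transfer matrix
over $[0,nL]$ is $\cY_{g_n}(z,0)\,\mathcal C(z)^n\,\cY_{g_0}(z,0)^{-1}$, where
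$\mathcal C$ is assembled from the matrices in \eqref{2.5} and does not depend on
$\gamma$. The outer factors and their inverses are bounded in $n$, so the
exponents do not depend on $\gamma$. Inside the discs we use
\[
\Xi_g=\Phi_g\diag(g,\widehat g),
\]
with $\Phi_g$ as in \eqref{4.12}. This matrix has entries in $\gA_+$ and
determinant $\det(-2W)$, so it lies in $GL_{2m}(\gA_+)$. The transfer matrix over
$[nL,(n+1)L]$ is $\Xi_{g_{n+1}}\diag(B_n,\widehat B_n)\,\Xi_{g_n}^{-1}$, where
$B_n=B^{S^n\gamma}$. In the old discs $B_n$ does not depend on $\gamma$. In the
new discs, by \eqref{5.2}, $B_n$ and $\widehat B_n$ differ from $\Lambda$ and
$\Lambda^{-1}$ in one bounded off-diagonal entry. A product of $n$ bounded upper
triangular $2\times2$ matrices with fixed nonzero diagonal entries $a,b$ has
determinant $(ab)^n$ and norm between $\max(|a|,|b|)^n$ and
$O(n)\max(|a|,|b|)^n$. The same holds for lower triangular matrices. So here too
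the exponents do not depend on $\gamma$.

Finally, suppose that $Q_g=Q_{\check g}$, where $g=g^\gamma$ and
$\check g=g^{\check\gamma}$. Then $\mathcal D=\cY_g^{-1}\cY_{\check g}$ does not
depend on $x$, and it is holomorphic in $\E$ and continuous up to $\Gamma$. For
$z\in\E$ near $\partial D_1$, the moduli $|\rho_j|^{\pm1}$ are distinct. By
\eqref{3.9}, the Cauchy data at $nL$ of the $j$th column of $\Psi_{\pm,g}$ have
norm comparable to $|\rho_j|^{\pm n}$ for all $n\in\Z$, and only multiples of that
column have this property. Hence $\Psi_{\pm,\check g}=\Psi_{\pm,g}\,d_\pm$ with
diagonal matrices $d_\pm(z)$. By analytic continuation this holds on
$\E\setminus\Sigma$. The entries of $d_\pm$ are the eigenvalues of $\mathcal D$,
and they tend to $1$ at infinity by \eqref{3.3}.

On $\Gamma$ we have
\begin{equation}\label{5.3}
\Xi_g^{-1}\Xi_{\check g}=\diag\big(g^{-1}d_+\check g,\
\widehat g^{\,-1}d_-\widehat{\check g}\,\big)\in GL_{2m}(\gA_+).
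\end{equation}
This matrix has the same eigenvalues as $\mathcal D$, because $g=\check g$ on the
old circles and both loops are upper unitriangular on the new ones. The
coefficients of the characteristic polynomial of $\mathcal D$ therefore extend to
entire functions. By Liouville's theorem they are constant, so $d_\pm=I_m$. Now
\eqref{5.3} shows that $(C_{\check\gamma}-C_\gamma)\circ\varrho$ extends
holomorphically from $\partial D$ to $D$. Thus $C_{\check\gamma}-C_\gamma$ extends
to an entire function vanishing at infinity, and $\check\gamma=\gamma$.
\end{proof}

The set $\mathfrak U_K$ carries nontrivial mixing measures. To obtain one,
convolve a sequence of independent uniformly distributed signs with a fixed
nonzero element of $\mathfrak U_K$ of $\ell^1$ norm at most one. So a potential
can have the spectrum, the multiplicities, and all the Lyapunov exponents of a
periodic potential without being almost periodic.

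Our last remark explains why uniform multiplicity functions must be excluded.

\begin{remark}\label{r5.4}
The following argument is known (cf.\ \cite{BGMS}, \cite{GS}, \cite{KS}). Let
$\nu$ be uniform, let $\Sigma=\overline{\{\nu>0\}}$ have $n$ gaps, and let $R$ be
the monic polynomial of degree $2n+1$ vanishing at its band edges. Consider a
uniformly bounded ergodic family in $\Iso(\nu)$. By \cite{KS}, almost every member
is reflectionless on $\Sigma$. Hence its $2m\times2m$ Weyl--Titchmarsh matrix
$\mathcal M(z,x)$ has vanishing real part a.e.\ on $\Sigma$, and it is holomorphic
off $\Sigma$. The exponential Herglotz representation, applied to the quadratic
forms of $\mathcal M$, shows that $R^{1/2}\mathcal M$ is a matrix polynomial of
degree at most $n+1$. Its coefficients are bounded in $x$, determine $Q(x)$, and
satisfy the autonomous polynomial system of \cite[Lemma 5.8]{GS}. The translation
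flow is thus a factor of a smooth flow on a compact subset of a Euclidean space,
and it has finite entropy \cite[Sect.~3.2]{KH}. Theorem \ref{t5.2} therefore fails
for flows of infinite entropy, and so no map \eqref{1.4} exists. In summary,
$\Iso(\nu)$ contains a copy of every aperiodic ergodic flow if and only if $\nu$
is nonuniform.
\end{remark}

\end{document}
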